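\documentclass[11pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fund}[theorem]{Fundamental Theorem}
\theoremstyle{definition}
\newtheorem{nr}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\oxi}{{\overline{\xi}}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A short proof of the Fundamental Theorem]
{A short proof of the Fundamental Theorem \\ for weak braided bimonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
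Mesablishvili and Wisbauer characterised the weak braided bimonads with an antipode,
on any Cauchy complete category, by the monadicity of an adjoint to the canonical
functor into mixed bimodules, and also by the invertibility of either of two Galois
morphisms. We give a short proof of their theorem directly from the axioms. The only
tools are the splitting of idempotents and the Yoneda lemma. The argument also shows
that it is enough to ask for one adjoint which reflects isomorphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Fundamental Theorem of Hopf modules was extended to weak Hopf algebras by B\"ohm,
Nill and Szlach\'anyi \cite{BNS}, to weak braided Hopf algebras in monoidal categories
by Alonso \'Alvarez et al.\ \cite{AVR}, and to weak braided bimonads on Cauchy complete
categories by Mesablishvili and Wisbauer \cite[Theorem 7.6]{MW}. This note gives a short
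and self-contained proof of the last version.

As a guide, think of a weak bialgebra $H$ over a field, with source subalgebra $P$. Let
$\A$ be the category of vector spaces, $\A_P$ that of $P$-modules, and $\B$ that of Hopf
modules. The functor $K=H\ot-$ factors, up to isomorphism, as
$$\xymatrix{\A \ar[rr]^{K} \ar[dr]_{\phi_P} && \B \\
 & \A_P \ar[ur]_{\Lambda=H\ot_P-} & .}$$
The theorem relates the existence of an antipode to $\Lambda$ being an equivalence, and
to the bijectivity of the Galois map
$$\gamma:H\ot_PH\to \delta(1)(H\ot H),\qquad x\ot y\mapsto x_{(1)}\ot x_{(2)}y .$$
In general, $H$ is an endofunctor of a category $\A$ carrying a monad and a comonad
structure, and the twist is replaced by a weak Yang-Baxter operator.

The proof in \cite{MW} obtains the adjoints of $K$ from Dubuc's Adjoint Triangle
Theorem, describes $\B$ by a weakly lifted comonad, shows that $P$ is a separable
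Frobenius monad, identifies $\gamma$ with a component of a comonad morphism, and then
applies criteria for (co)monadicity. The basic identities for $H$, and the fact that
the antipode yields a projection onto coinvariants, are quoted from \cite{AVR}. We
replace all this by three observations.
\begin{itemize}
\item $\Lambda$ is always full and faithful. So it is an equivalence once every object
of $\B$ is a retract of some $K(a)$, and then $K$ has a monadic right adjoint simply
because $\phi_P$ has one.
\item The functors $\B(K(b),-)$ always make the Galois morphism invertible. So it is
invertible whenever $K$ has a right adjoint which reflects isomorphisms.
\item An antipode is an inverse of the Galois morphism, and inverses inherit the
linearity properties of the morphisms they invert. This provides the required retractions.
We never need to know that the antipode reverses products or coproducts.
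\end{itemize}

Section \ref{Prel} fixes the notation and records a lemma on inverses. In Section
\ref{Bim} we derive from the axioms the few identities needed later. The first two
observations are proved in Sections \ref{Com} and \ref{Gal}. The third one is the subject
of Section \ref{Hopf}, which ends with the Fundamental Theorem \ref{main}.

Several ingredients are taken from earlier work. The identities of Section \ref{Bim} are
known from \cite{AV,AVR}, and the symmetries of the axioms, by which we shorten their
verification, are also exploited by Pastro and Street \cite{PS}. The split pair defining
$\Lambda$ occurs in \cite[Section 3]{MW}, and the object $G(a,h)$ below comes from
B\"ohm's weak liftings \cite{Bo}. For weak bialgebras over a field, the equivalence
between antipodes and bijective Galois maps is due to Schauenburg
\cite[Theorem 6.1]{Sch}; for weak bimonoids, and for inverses relative to idempotents,
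see B\"ohm, Lack and Street \cite[Section 4]{BLS}. Turning convolution into composition
is a classical device of Hopf algebra theory (for bimonads compare \cite{MW-Bim}), and
the idempotent $\beta$ in \ref{retract} is the usual projection onto coinvariants, as in
\cite{BNS,AVR,MW}. Parallel characterisations in monoidal bicategories were obtained by
B\"ohm and Lack \cite{BL}. No result of these papers is used in the proofs.

\section{Preliminaries}\label{Prel}

\begin{nr}{\bf Notation.}
Throughout, $\A$ is a {\em Cauchy complete} category: every idempotent has a
{\em splitting} $i\cdot p$ with $p\cdot i=1$. The same then holds for $\A^{\rm op}$, for
the category of endofunctors of $\A$, and for the category $\A_P$ of modules over any
monad $P$. The free and forgetful functors are written $\phi_P\dashv U_P$. A functor is
{\em monadic} if it is isomorphic to an equivalence followed by some $U_P$. Such a
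functor is {\em conservative}, that is, it reflects isomorphisms.

A dot denotes composition of morphisms, and juxtaposition denotes horizontal composition
of natural transformations. Naturality, (co)associativity and (co)unitality are used
without comment.
\end{nr}

\begin{nr}{\bf Relative inverses.}
Let $f:x\to y$ be a morphism in any category, and let $\pi:x\to x$ and $\kappa:y\to y$
be idempotents with $f\cdot\pi=f=\kappa\cdot f$. A {\em $(\pi,\kappa)$-inverse} of $f$ is
a morphism $g:y\to x$ with
$$g\cdot f=\pi,\qquad f\cdot g=\kappa,\qquad g\cdot f\cdot g=g .$$
Note that then $\pi\cdot g=g=g\cdot\kappa$.
\end{nr}

\begin{lemma}\label{inverse}
\begin{enumerate}
\item Given splittings $\pi=j\cdot l$ and $\kappa=i\cdot p$, the morphism $f$ has a
$(\pi,\kappa)$-inverse if and only if $p\cdot f\cdot j$ is an isomorphism.
\item Let $g$ be a $(\pi,\kappa)$-inverse of $f:x\to y$ and $g'$ a
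$(\pi',\kappa')$-inverse of $f':x'\to y'$. If $\alpha:x\to x'$ and $\zeta:y\to y'$ satisfy
$$\zeta\cdot f=f'\cdot\alpha,\qquad \alpha\cdot\pi=\pi'\cdot\alpha,\qquad
\zeta\cdot\kappa=\kappa'\cdot\zeta,$$
then $\alpha\cdot g=g'\cdot\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g$ is given, then $l\cdot g\cdot i$ is inverse to $p\cdot f\cdot j$. Conversely,
since $f=i\cdot(p\cdot f\cdot j)\cdot l$, we may take
$g=j\cdot(p\cdot f\cdot j)^{-1}\cdot p$.

(2) $\alpha\cdot g=\pi'\cdot\alpha\cdot g=g'\cdot f'\cdot\alpha\cdot g
=g'\cdot\zeta\cdot\kappa=g'\cdot\zeta$.
\end{proof}

\section{Weak braided bimonads}\label{Bim}

We begin with the axioms, as given in \cite[6.1, 6.2]{MW}.

\begin{nr}\label{YB}{\bf Weak Yang-Baxter pairs.}
Let $H$ be an endofunctor of $\A$. Two natural transformations $\tau,\tau':HH\to HH$ form
a {\em weak YB-pair} if
$$\tau\cdot\tau'\cdot\tau=\tau,\qquad \tau'\cdot\tau\cdot\tau'=\tau',\qquad
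\tau\cdot\tau'=\tau'\cdot\tau=:\nabla,$$
if $H\tau\cdot\tau H\cdot H\tau=\tau H\cdot H\tau\cdot\tau H$ and likewise for $\tau'$,
and if
\begin{equation}\label{nabla}
\tau H\cdot H\nabla=H\nabla\cdot\tau H,\qquad H\tau\cdot\nabla H=\nabla H\cdot H\tau
\end{equation}
and likewise for $\tau'$.

The second equation in \eqref{nabla} is misprinted as a tautology in \cite{MW}. This is
harmless, because it follows from the other conditions. Indeed, for $x=\tau H$ and
$y=H\tau$, the first equation and the Yang-Baxter equation give
$y\cdot x=x\cdot y\cdot x\cdot H\tau'$ and $x\cdot y=H\tau'\cdot x\cdot y\cdot x$. Hence
$\nabla H\cdot y\cdot x=y\cdot x$ and $x\cdot y\cdot\nabla H=x\cdot y$, and composing with
$\tau'H$ yields $y\cdot\nabla H=\nabla H\cdot y\cdot\nabla H=\nabla H\cdot y$.
\end{nr}

\begin{definition}\label{def-bim}
A {\em weak braided bimonad} consists of a monad $(H,m,e)$, a comonad $(H,\delta,\ve)$ and
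a weak YB-pair $\tau,\tau'$ for $H$, subject to
\begin{enumerate}
\item[(B1)] $m\cdot\nabla=m$, \ $\nabla\cdot\delta=\delta$;
\item[(B2)] $\nabla\cdot He=\tau\cdot eH$, \ $H\ve\cdot\nabla=\ve H\cdot\tau$, \
$\nabla\cdot eH=\tau\cdot He$, \ $\ve H\cdot\nabla=H\ve\cdot\tau$;
\item[(B3)] $\delta H\cdot\tau=H\tau\cdot\tau H\cdot H\delta$, \
$\tau\cdot mH=Hm\cdot\tau H\cdot H\tau$;
\item[(B4)] $H\delta\cdot\tau=\tau H\cdot H\tau\cdot\delta H$, \
$\tau\cdot Hm=mH\cdot H\tau\cdot\tau H$;
\item[(B5)] $\delta\cdot m=mm\cdot H\tau H\cdot\delta\delta$;
\item[(B6)] $\ve\ve\cdot mm\cdot H\delta H=\ve\cdot m\cdot mH
=\ve\ve\cdot mm\cdot H\tau'H\cdot H\delta H$;
\item[(B7)] $HmH\cdot\delta\delta\cdot ee=\delta H\cdot\delta\cdot e
=HmH\cdot H\tau'H\cdot\delta\delta\cdot ee$.
\end{enumerate}
\end{definition}

From now on $H$ is a weak braided bimonad on $\A$. We put $c=\delta\cdot e$ and
$$\omega=mH\cdot H\tau\cdot\delta H,\qquad \xi=\ve H\cdot\omega\cdot eH,\qquad
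\oxi=H\ve\cdot Hm\cdot\tau H\cdot Hc .$$
The convolution product of natural transformations $f,g:H\to H$ is
$f*g=m\cdot fg\cdot\delta$. In convolutions, $1$ stands for the identity of $H$.

\begin{nr}\label{sym}{\bf Symmetries.}
The axioms are invariant under two operations.

{\em Duality} is the passage to $\A^{\rm op}$. It reverses the order of composition and
exchanges $m$ with $\delta$ and $e$ with $\ve$. It fixes $\omega$, $\xi$, $\oxi$ and $*$.

{\em Reflection} reverses the order of juxtaposition and exchanges $\xi$ with $\oxi$.
The calculations of this section are valid in any strict monoidal category, so we may
reverse the monoidal product. Thus each equation proved in this section implies its
reflection.
\end{nr}

\begin{lemma}\label{entw}
The following hold:
\begin{gather}
\delta\cdot m=Hm\cdot\omega H\cdot H\delta,\label{compat}\\
\omega\cdot Hm=mH\cdot H\tau\cdot\omega H,\label{right}\\
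\omega\cdot mH=Hm\cdot\omega H\cdot H\omega,\qquad
\delta H\cdot\omega=H\omega\cdot\omega H\cdot H\delta.\label{ent}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{compat} restates (B5). By (B4),
$$\omega\cdot Hm=mH\cdot HmH\cdot HH\tau\cdot H\tau H\cdot\delta HH
=mH\cdot H\tau\cdot\omega H.$$
Using \eqref{compat}, (B3) and \eqref{right} in turn, we get
\begin{align*}
\omega\cdot mH&=mH\cdot H\tau\cdot HmH\cdot\omega HH\cdot H\delta H\\
&=Hm\cdot(mH\cdot H\tau\cdot\omega H)H\cdot HH\tau\cdot H\delta H
=Hm\cdot\omega H\cdot H\omega .
\end{align*}
The remaining equation is dual.
\end{proof}

The next lemma rewrites $u:=\omega\cdot eH$ in a form to which (B7) applies directly.

\begin{lemma}\label{u}
With $n=m\cdot\tau'$ we have $u=nH\cdot Hc$. Moreover,
\begin{equation}\label{uu}
Hu\cdot c=H\delta\cdot c,\qquad Hu\cdot u=H\delta\cdot u=HmH\cdot uHH\cdot Hc .
\end{equation}
\end{lemma}

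\begin{proof}
Put $N=\ve HH\cdot\tau H\cdot H\delta$. Applying $\ve HH$ to the first equation of (B3)
gives $\tau=\tau\cdot N$, so $\nabla=\nabla\cdot N$. On the other hand $\nabla\cdot N=N$,
by \eqref{nabla} and $\nabla\cdot\delta=\delta$. Hence $\nabla=N$, and coassociativity
yields $H\delta\cdot\nabla=\nabla H\cdot H\delta$.

By (B1) we have $m=n\cdot\tau$, so $\omega=nH\cdot H\delta\cdot\tau$ by (B4). Now (B2)
and $n\cdot\nabla=n$ give
$$u=nH\cdot H\delta\cdot\nabla\cdot He=nH\cdot\nabla H\cdot Hc=nH\cdot Hc .$$
Therefore (B7) reads $HmH\cdot cc=H\delta\cdot c=Hu\cdot c$. Apply $H$ to these three
terms and compose with $nHH$. The results are $HmH\cdot uHH\cdot Hc$, $H\delta\cdot u$ and
$Hu\cdot u$, respectively.
\end{proof}

\begin{proposition}\label{ident}
The following hold:
\begin{gather}
\omega\cdot eH=H\xi\cdot\delta,\qquad \ve H\cdot\omega=m\cdot H\xi,\label{weak}\\
\xi*1=1=1*\oxi,\label{conv}\\
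\oxi\cdot\oxi=\oxi,\qquad \oxi H\cdot c=c,\qquad \oxi\cdot e=e,\label{s1}\\
\delta\cdot\oxi=Hm\cdot cH\cdot\oxi,\qquad \oxi\cdot m\cdot H\oxi=m\cdot\oxi\,\oxi.\label{s2}
\end{gather}
\end{proposition}

\begin{proof}
Inserting a unit on the left in \eqref{compat} and \eqref{right} gives
$$\delta=Hm\cdot uH\cdot\delta,\qquad u\cdot m=mH\cdot H\tau\cdot uH .$$
From these two equations, \eqref{uu} and \eqref{ent} we obtain
$$Hu\cdot\delta=HmH\cdot HH\tau\cdot(Hu\cdot u)H\cdot\delta
=H\omega\cdot uH\cdot\delta=\delta H\cdot u .$$
Applying $H\ve H$ gives the first equation in \eqref{weak}, and the second is its dual.

For the rest it suffices, by reflection, to treat $\xi=\ve H\cdot u$. Applying $\ve H$ to
$\delta=Hm\cdot uH\cdot\delta$ gives $\xi*1=1$. Applying $H\ve H$ to the first part of
\eqref{uu} gives $H\xi\cdot c=c$, whence $\xi\cdot e=e$. Applying $\ve HH$ to the second
part gives
$$u\cdot\xi=\delta\cdot\xi=mH\cdot Hc\cdot\xi,$$
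whence $\xi\cdot\xi=\xi$. Finally, by $u\cdot\xi=\delta\cdot\xi$ and \eqref{weak},
$$\xi\cdot m\cdot\xi H=\ve H\cdot mH\cdot H\tau\cdot(u\cdot\xi)H
=\ve H\cdot\omega\cdot\xi H=m\cdot\xi\xi. \qedhere$$
\end{proof}

The operators $\tau$ and $\tau'$ will not appear again.

\section{Comparison functors}\label{Com}

\begin{nr}\label{mixed}{\bf Mixed bimodules.}
A {\em mixed bimodule} is a triple $(a,h,\theta)$, where $h:Ha\to a$ is an $H$-module
structure, $\theta:a\to Ha$ is an $H$-comodule structure, and
$$\theta\cdot h=Hh\cdot\omega_a\cdot H\theta .$$
Morphisms are required to be {\em linear} and {\em colinear}, that is, to commute with
actions and coactions. We write $\B$ for the resulting category, denoted by
$\A^{\ol{\sf H}}_{\underline{\sf H}}(\omega)$ in \cite{MW}. By \eqref{compat} there is a
functor
$$K=K_\omega:\A\to\B,\qquad a\mapsto(Ha,m_a,\delta_a).$$

If an idempotent with splitting $i\cdot p$ commutes with $h$ and $\theta$, then
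$p\cdot h\cdot Hi$ and $Hp\cdot\theta\cdot i$ make the retract a mixed bimodule, and $i,p$
are linear and colinear. So $\B$ is Cauchy complete. The same construction yields a
mixed bimodule when $h$ is not unital but $h\cdot e_a=i\cdot p$, all other axioms being
satisfied.
\end{nr}

\begin{nr}\label{P}{\bf The base monad.}
Fix a splitting $\oxi=\iota\cdot q$ with $q:H\to P$ and $\iota:P\to H$, and put
$$m^P=q\cdot m\cdot\iota\iota,\qquad e^P=q\cdot e .$$
By \eqref{s1} and \eqref{s2},
\begin{equation}\label{sub}
\iota\cdot e^P=e,\qquad \iota\cdot m^P=m\cdot\iota\iota,\qquad
q\cdot m\cdot H\iota=m^P\cdot qP .
\end{equation}
As $\iota$ is a split monomorphism, $(P,m^P,e^P)$ is a monad and $\iota$ is a monad
morphism. This is the monad $H^\oxi$ of \cite{MW}. We also put
$$\rho=m\cdot H\iota:HP\to H,\qquad \nu=Hq\cdot\delta:H\to HP .$$
\end{nr}

\begin{lemma}\label{rho}
\begin{enumerate}
\item $\rho_a:K(Pa)\to K(a)$ and $\nu_a:K(a)\to K(Pa)$ are morphisms in $\B$, and
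$$\rho\cdot\nu=1,\qquad \nu\cdot\rho=Hm^P\cdot\nu P .$$
\item Every morphism $f:K(b)\to K(a)$ has the form $\rho_a\cdot Hw$ with $w:b\to Pa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\rho_a$ is linear and $\nu_a$ is colinear. By \eqref{compat}, \eqref{s2} and
\eqref{compat} again,
\begin{align*}
\delta\cdot m\cdot H\oxi&=Hm\cdot\omega H\cdot HHm\cdot HcH\cdot H\oxi\\
&=Hm\cdot(Hm\cdot\omega H\cdot H\delta\cdot He)H\cdot H\oxi
=Hm\cdot\delta H\cdot H\oxi .
\end{align*}
Thus $\delta\cdot\rho=H\rho\cdot\delta P$, that is, $\rho_a$ is colinear. Dually, $\nu_a$ is
linear. Furthermore $\rho\cdot\nu=1*\oxi=1$, and by \eqref{sub}
$$\nu\cdot\rho=H(q\cdot m\cdot H\iota)\cdot\delta P=Hm^P\cdot\nu P .$$

(2) Put $x=f\cdot e_b$. Linearity gives $f=m_a\cdot Hx$, and then colinearity gives
$\delta_a\cdot x=Hm_a\cdot c_{Ha}\cdot x$. Since $\oxi H\cdot c=c$, it follows that
$\oxi_{Ha}\cdot\delta_a\cdot x=\delta_a\cdot x$. Applying $H\ve_a$ we get $\oxi_a\cdot x=x$,
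so $w=q_a\cdot x$ will do.
\end{proof}

\begin{nr}\label{Lambda}{\bf The functor $\Lambda$.}
For a $P$-module $(a,g)$, consider the endomorphism $\pi=Hg\cdot\nu_a$ of $K(a)$. By
Lemma \ref{rho}(1),
$$\pi\cdot\rho_a=Hg\cdot Hm^P_a\cdot\nu_{Pa}=Hg\cdot HPg\cdot\nu_{Pa}=\pi\cdot Hg .$$
Composing with $\nu_a$ shows that $\pi$ is idempotent. Choose a splitting $\pi=j\cdot l$
in $\B$, with $l:K(a)\to\Lambda(a,g)$. Then
$$\xymatrix{K(Pa)\ar@<.6ex>[r]^{\rho_a}\ar@<-.6ex>[r]_{Hg}&K(a)\ar[r]^-{l}&\Lambda(a,g)}$$
is a coequaliser, split by $\nu_a$ and $j$. It is therefore a coequaliser in $\A$ as well.
These coequalisers define a functor $\Lambda:\A_P\to\B$. For the free module on $a$ we
have $\pi=\nu_a\cdot\rho_a$, so $\rho_a$ is such a coequaliser. Hence
$\Lambda\phi_P\cong K$.
\end{nr}

\begin{proposition}\label{ff}
For every $P$-module $(a,g)$ and every $b\in\A$, the map
$$\A(b,a)\to\B(K(b),\Lambda(a,g)),\qquad w\mapsto l\cdot Hw,$$
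is bijective. The functor $\Lambda$ is full and faithful.
\end{proposition}

\begin{proof}
The map is injective, because
$$\ve_a\cdot j\cdot(l\cdot Hw)\cdot e_b=\ve_a\cdot\pi\cdot e_a\cdot w=g\cdot e^P_a\cdot w=w.$$
Given $f:K(b)\to\Lambda(a,g)$, write $j\cdot f=\rho_a\cdot Hv$ by Lemma \ref{rho}(2). Then
$f=l\cdot\rho_a\cdot Hv=l\cdot H(g\cdot v)$, so the map is surjective.

Now let $(b,g')$ be a $P$-module. Morphisms $\Lambda(b,g')\to\Lambda(a,g)$ correspond to
those morphisms $l\cdot Hw$ which coequalise $\rho_b$ and $Hg'$. We have
$$l\cdot Hw\cdot\rho_b=l\cdot\rho_a\cdot HPw=l\cdot H(g\cdot Pw),\qquad
l\cdot Hw\cdot Hg'=l\cdot H(w\cdot g').$$
By injectivity, these agree precisely when $w$ is a morphism of $P$-modules.
\end{proof}

\begin{corollary}\label{equiv}
If every mixed bimodule is a retract of some $K(a)$, then $\Lambda$ is an equivalence and
$K$ has a monadic right adjoint.
\end{corollary}

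\begin{proof}
Since $\Lambda$ is full and faithful and $\A_P$ is Cauchy complete, the essential image of
$\Lambda$ is closed under retracts. It contains every $K(a)$, so it is all of $\B$. Then
$K\cong\Lambda\phi_P$ has the right adjoint $U_P\Lambda^{-1}$.
\end{proof}

\section{Galois morphisms}\label{Gal}

\begin{nr}\label{hat}{\bf Convolution as composition.}
For an $H$-module $(a,h)$ and a natural transformation $f:H\to H$, put
$$\wh f_h=H(h\cdot f_a)\cdot\delta_a:Ha\to Ha .$$
This morphism is colinear for $\delta_a$, and $h\cdot f_a\cdot\wh g_h=h\cdot(f*g)_a$. Hence
\begin{equation}\label{mult}
\wh f_h\cdot\wh g_h=\wh{(f*g)}_h .
\end{equation}
We write $\sigma_h$, $\pi_h$, $\kappa_h$ for the morphisms obtained from $f=1$, $\oxi$,
$\xi$, respectively. By \eqref{conv},
$$\sigma_h\cdot\pi_h=\sigma_h=\kappa_h\cdot\sigma_h .$$
Observe that $\pi_h=j\cdot l$ is the idempotent of \ref{Lambda} for the $P$-module
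$(a,h\cdot\iota_a)$.
\end{nr}

\begin{nr}\label{G}{\bf The Galois morphism of a module.}
Put $d=Hh\cdot\omega_a:HHa\to Ha$. Equations \eqref{ent} and \eqref{compat} give
\begin{equation}\label{d}
d\cdot m_{Ha}=d\cdot Hd,\qquad \delta_a\cdot d=Hd\cdot\omega_{Ha}\cdot H\delta_a,\qquad
d\cdot H\sigma_h=\sigma_h\cdot m_a .
\end{equation}
So $(Ha,d,\delta_a)$ satisfies all axioms of a mixed bimodule except unitality. By
\eqref{weak} we have $d\cdot e_{Ha}=\kappa_h$. The first equation in \eqref{d} then shows that
\begin{equation}\label{kd}
\kappa_h\cdot d=d=d\cdot H\kappa_h ,
\end{equation}
and in particular $\kappa_h$ is idempotent. By \ref{mixed}, a splitting $\kappa_h=i\cdot p$
defines a mixed bimodule $G(a,h)$. By the last equation in \eqref{d},
$p\cdot\sigma_h:K(a)\to G(a,h)$ is a morphism in $\B$. We obtain a morphism in $\B$,
$$\gamma_h=p\cdot\sigma_h\cdot j:\Lambda(a,h\cdot\iota_a)\to G(a,h),\qquad\text{with}\quad
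\gamma_h\cdot l=p\cdot\sigma_h .$$
\end{nr}

\begin{proposition}\label{cons}
The map $\B(K(b),\gamma_h)$ is bijective for every $b\in\A$. Consequently, if $K$ has a
conservative right adjoint, then every $\gamma_h$ is an isomorphism.
\end{proposition}

\begin{proof}
By Proposition \ref{ff}, we must show that each $f:K(b)\to G(a,h)$ equals
$p\cdot\sigma_h\cdot Hw$ for a unique $w:b\to a$. Uniqueness holds because
$\ve_a\cdot\sigma_h=h$, which forces $w=\ve_a\cdot i\cdot f\cdot e_b$.

For existence, put $x=i\cdot f\cdot e_b$ and $w=h\cdot\xi_a\cdot x$. Linearity gives
$i\cdot f=d\cdot Hx$, so by \eqref{weak}
$$\ve_a\cdot i\cdot f=h\cdot\ve_{Ha}\cdot\omega_a\cdot Hx
=h\cdot m_a\cdot H(\xi_a\cdot x)=h\cdot Hw .$$
Now colinearity gives $i\cdot f=H(\ve_a\cdot i\cdot f)\cdot\delta_b=\sigma_h\cdot Hw$, as required.

If $K\dashv R$, it follows that $\A(b,R\gamma_h)$ is bijective for all $b$. So $R\gamma_h$
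is an isomorphism by the Yoneda lemma.
\end{proof}

\begin{nr}\label{gamma}{\bf The transformations $\gamma$ and $\gamma'$.}
For the free modules $(Ha,m_a)$, the morphisms of \ref{hat} are the components of
$$\wh f=Hm\cdot HfH\cdot\delta H:HH\to HH .$$
In particular we have $\sigma=Hm\cdot\delta H$, the idempotent
$\kappa=Hm\cdot\omega H\cdot eHH$, and the idempotent $\pi$ obtained from $f=\oxi$. Choose
splittings $\kappa=\ol i\cdot\ol p$ through a functor $\ol G$, and $\pi=j\cdot l$. By
\ref{Lambda}, $l$ is the coequaliser of $(m\cdot H\iota)H$ and $H(m\cdot\iota H)$, that is,
its codomain is the tensor product $H\ot_PH$. The $\gamma_{m_a}$ are the components of
$$\gamma=\ol p\cdot\sigma\cdot j:H\ot_PH\to\ol G ,$$
the unique natural transformation with $\gamma\cdot l=\ol p\cdot\sigma$.

Dually, $(P,\,qq\cdot\delta\cdot\iota,\,\ve\cdot\iota)$ is a comonad, and the cotensor product
${\rm can}:H\ot^PH\to HH$ is the equaliser of $(Hq\cdot\delta)H$ and $H(qH\cdot\delta)$. The
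idempotent $\kappa'=\ve HH\cdot\omega H\cdot H\delta$ splits as $\ol i\,'\cdot\ol p\,'$
through a functor $\ol T$, and there is a unique
$$\gamma':\ol T\to H\ot^PH\qquad\text{with}\quad
{\rm can}\cdot\gamma'=\ol\sigma\cdot\ol i\,',\quad \ol\sigma=mH\cdot H\delta .$$
These are the transformations $\gamma$ and $\gamma'$ of \cite[Section 6]{MW}.\footnote{Two
misprints in \cite{MW} should be noted. The idempotent $\kappa'$ is the value of $\Gamma'$
from \cite[5.5]{MW} on cofree comodules; this is the composite given here, not the one
displayed after \cite[5.7]{MW}. In the diagram of \cite[6.15]{MW}, $\sigma$ should read
$\ol\sigma$, in agreement with \cite[5.9]{MW}.}
\end{nr}

\begin{lemma}\label{bij}
The assignment $f\mapsto\wh f$ is a bijection from the natural transformations $H\to H$
onto the natural transformations $F:HH\to HH$ satisfying
\begin{equation}\label{F}
Hm\cdot FH=F\cdot Hm,\qquad \delta H\cdot F=HF\cdot\delta H .
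\end{equation}
\end{lemma}

\begin{proof}
Each $\wh f$ satisfies \eqref{F} by associativity and coassociativity, and
$\ve H\cdot\wh f\cdot He=f$. Given $F$, put $f=\ve H\cdot F\cdot He$. The first equation in
\eqref{F} gives $\ve H\cdot F=m\cdot fH$. The second gives
$F=H(\ve H\cdot F)\cdot\delta H=\wh f$.
\end{proof}

\section{Weak braided Hopf monads}\label{Hopf}

\begin{definition}
A {\em weak antipode} for $H$ is a natural transformation $S:H\to H$ with
$$1*S=\xi,\qquad S*1=\oxi,\qquad S*1*S=S .$$
If one exists, $H$ is called a {\em weak braided Hopf monad}.
\end{definition}

\begin{proposition}\label{antipode}
$H$ has a weak antipode if and only if $\gamma$ is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{mult} and Lemma \ref{bij}, $S$ is a weak antipode if and only if $\wh S$ is a
$(\pi,\kappa)$-inverse of $\sigma$. By Lemma \ref{inverse}(1), $\gamma$ is an isomorphism if
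and only if $\sigma$ has some $(\pi,\kappa)$-inverse $F$. It remains to see that such an $F$
satisfies \eqref{F}. Since $\sigma$, $\pi$ and $\kappa$ satisfy \eqref{F}, this follows from
Lemma \ref{inverse}(2). Apply it with $\alpha=\zeta=Hm$ to the inverses $FH$ and $F$, and
with $\alpha=\zeta=\delta H$ to the inverses $F$ and $HF$.
\end{proof}

\begin{proposition}\label{retract}
If $H$ has a weak antipode $S$, then every mixed bimodule $M=(a,h,\theta)$ is a retract of
$K(a)$ in $\B$.
\end{proposition}

\begin{proof}
By \eqref{mult}, $\wh S_h$ is a $(\pi_h,\kappa_h)$-inverse of $\sigma_h$, and so $H\wh S_h$ is
an $(H\pi_h,H\kappa_h)$-inverse of $H\sigma_h$. Lemma \ref{inverse}(2) applies with
$\alpha=m_a$ and $\zeta=d$, by \eqref{d}, \eqref{kd} and the linearity of $\pi_h$. It gives
$$m_a\cdot H\wh S_h=\wh S_h\cdot d .$$
Since $\theta\cdot h=d\cdot H\theta$, the colinear morphism $\wh S_h\cdot\theta:M\to K(a)$ is
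also linear. It equals $H\beta\cdot\theta$, where $\beta=h\cdot S_a\cdot\theta$. By duality we
therefore have two morphisms in $\B$,
$$\xymatrix@C=3.5em{M\ar[r]^-{H\beta\cdot\theta}&K(a)\ar[r]^-{h\cdot H\beta}&M .}$$

Composing the colinearity equation for $h\cdot H\beta$ with $e_a$ gives
$\theta\cdot\beta=Hh\cdot c_a\cdot\beta$. Hence
$$\beta\cdot\beta=h\cdot(S*1)_a\cdot e_a\cdot\beta=h\cdot\oxi_a\cdot e_a\cdot\beta=\beta .$$
So the composite of the two morphisms is
\begin{align*}
h\cdot H\beta\cdot\theta&=h\cdot(1*S)_a\cdot\theta=h\cdot\xi_a\cdot\theta\\
&=\ve_a\cdot Hh\cdot\omega_a\cdot H\theta\cdot e_a=\ve_a\cdot\theta\cdot h\cdot e_a=1. \qedhere
\end{align*}
\end{proof}

The main result now follows. Conditions (a)--(e) and the final assertion make up
\cite[Theorem 7.6]{MW}.

\begin{fund}\label{main}
For a weak braided bimonad $H$ on a Cauchy complete category $\A$, the following are
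equivalent:
\begin{enumerate}
\item[(a)] $H$ is a weak braided Hopf monad;
\item[(b)] $K:\A\to\B$ has a left adjoint and a monadic right adjoint;
\item[(c)] $K:\A\to\B$ has a right adjoint and a comonadic left adjoint;
\item[(d)] $\gamma:H\ot_PH\to\ol G$ is an isomorphism;
\item[(e)] $\gamma':\ol T\to H\ot^PH$ is an isomorphism;
\item[(f)] $K$ has a conservative right adjoint;
\item[(g)] $K$ has a conservative left adjoint.
\end{enumerate}
In this case $\Lambda:\A_P\to\B$ is an equivalence between the modules over $P=H^\oxi$ and
the mixed bimodules.
\end{fund}

\begin{proof}
Duality replaces $K$ by $K^{\rm op}:\A^{\rm op}\to\B^{\rm op}$. It fixes (a) and exchanges
(b) with (c), (d) with (e), and (f) with (g).

Assume (a). By Proposition \ref{retract} and Corollary \ref{equiv}, $\Lambda$ is an
equivalence and $K$ has a monadic right adjoint. Dually, $K$ has a comonadic left adjoint.
This proves (b), (c) and the final assertion.

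The implication (b)$\Rightarrow$(f) is clear, (f)$\Rightarrow$(d) is Proposition
\ref{cons}, and (d)$\Rightarrow$(a) is Proposition \ref{antipode}. Dually,
(c)$\Rightarrow$(g)$\Rightarrow$(e)$\Rightarrow$(a).
\end{proof}

\begin{remark}
In \cite[Theorem 7.8]{MW}, the left adjoint is omitted from (b) when $H$ preserves
coequalisers, and the right adjoint from (c) when $H$ preserves equalisers. Conditions (f)
and (g) show that both can be omitted without any assumption on $H$.
\end{remark}

\end{document}
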